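\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\id}{{\rm id}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Non-crossing dragon curves and the open set condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strip of paper, folded repeatedly in one direction and opened to a common angle at its creases, converges after renormalization to a self-similar curve. Akiyama, Kamiya and Wen asked for which angles this curve satisfies the open set condition. We give a topological answer, valid for general self-similar curves in the plane. First, a connected planar self-similar set that is not contained in a line satisfies the open set condition if and only if some finite word is missing from the addresses of its overlap points. Second, a self-similar curve whose approximating polygons are self-avoiding satisfies the open set condition. Third, in a real-analytic family of such curves containing a simple arc, the open set condition is equivalent, for almost every parameter, to the absence of self-crossings, and the two sets of parameters have the same interior. Thus, as the folds of the Dragon curve are closed, the open set condition is lost exactly where the limit curve begins to cross itself. We show that this happens before the right angle is reached.
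\end{abstract}

\section{Introduction}\label{intro}

Halve a strip of paper $k$ times, always in the same direction, and open it until every crease has the angle $\theta$. The strip then lies along a broken line with $2^k$ edges, the Dragon curve of order $k$ with unfolding angle $\theta$. For $\theta=90^\circ$ this is the Heighway Dragon. By a theorem of Davis--Knuth \cite{DK}, it touches itself at some creases, but it neither crosses itself nor uses an edge twice.

One might expect a wider opening only to separate the strands. However, Knuth \cite{Knu} observed crossings at $95^\circ$, and Tabachnikov \cite{Tab} asked at which angle they begin; see Allouche--Mend\`es France--Skordev \cite{AFS} for the history. Albers \cite{Alb} found an intersection in the curve of order $10$ for $90^\circ<\theta<95.126^\circ$. In the other direction, Akiyama--Kamiya--Wen \cite{AKW} proved that the broken lines and their limit are simple for $\theta>99.3438^\circ$. For the broken lines, Albers--Guo--Guo \cite{AGG} lowered this bound to $98.195^\circ$.

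The proof in \cite{AKW} constructs an explicit polygon whose interior verifies the open set condition. Its authors ask \cite[Section 10, (ii)]{AKW} {\it for a characterization of the angles for which the open set condition holds}, and they suggest that the condition may persist beyond the range where the curve is simple. This is a case of the old problem of recognizing the open set condition from the geometry of a self-similar set. Bandt--Rao \cite{BR} proved that it holds for a connected set in the plane whose pieces meet in finitely many points. Their theorem does not apply to curves that touch themselves along large sets, as the Heighway Dragon does. The aim of this paper is to treat overlaps of any size.

Let $f_1,\dots,f_m$, $m\ge2$, be contracting similitudes of $\C$ with ratios $r_1,\dots,r_m$, and let $K=\bigcup_j f_j(K)$ be the attractor. For a word $u=u_1\cdots u_n$, put $f_u=f_{u_1}\circ\cdots\circ f_{u_n}$ and $K_u=f_u(K)$. An infinite word is an {\it address} of $x$ if $x\in K_u$ for all its prefixes $u$. The {\it overlap set} is
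$$
\mathcal{O}=\bigcup_{j\ne l}(K_j\cap K_l),
$$
and an {\it exact overlap} is a relation $f_u=f_v$ with $u\ne v$. The {\it open set condition} (OSC) requires a non-empty open set $U$ such that the sets $f_j(U)$ are disjoint subsets of $U$. It is equivalent to $\Hm^d(K)>0$, where the similarity dimension $d$ is given by $\sum_j r_j^d=1$.

\begin{defn}\label{defcurve}
Suppose that $f_j(\{0,1\})=\{z_{j-1},z_j\}$ for points $0=z_0,z_1,\dots,z_m=1$. Let $\varphi_j$ be the affine bijection from $[0,1]$ to $[(j-1)/m,j/m]$ that is increasing if $f_j(0)=z_{j-1}$ and decreasing otherwise. The polygons $P_k:[0,1]\to\C$ are defined by $P_0(t)=t$ and $P_{k+1}\circ\varphi_j=f_j\circ P_k$. They converge uniformly to a path $\gamma$ with image $K$, which satisfies $\gamma\circ\varphi_j=f_j\circ\gamma$. We call $\gamma$ a self-similar curve.

For $|\xi|<\pi/3$, put $\alpha=e^{-i\xi}/(2\cos\xi)$ and
$$
f_1(z)=\alpha z,\qquad f_2(z)=1-\overline{\alpha}z .
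$$
The corresponding curve $\gamma_\xi$ is the limit Dragon curve with unfolding angle $\theta=\pi-2\xi$. Its image is denoted by $\mathcal{D}(\xi)$.
\end{defn}

Such systems are the zippers of Aseev--Tetenov--Kravchenko \cite{ATK}. They include the curves of Koch, L\'evy and Peano. We distinguish crossing from touching as follows.

\begin{defn}\label{defcross}
Let $a:X\to\C$ and $b:Y\to\C$ be continuous maps on compact metric spaces. We say that $a$ crosses $b$ if there is $\varepsilon>0$ such that every continuous $G:X\times Y\to\C$ satisfying $|G(x,y)-(a(x)-b(y))|<\varepsilon$ for all $(x,y)$ has a zero. A path $\gamma:[0,1]\to\C$ crosses itself if $\gamma|_I$ crosses $\gamma|_J$ for some disjoint non-degenerate compact intervals $I,J\subset[0,1]$.
\end{defn}

A crossing is therefore an intersection that survives small perturbations. Smooth arcs that meet transversally at interior points cross, whereas a uniform limit of simple arcs does not cross itself.

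By a {\it parametrization} of $K$ we mean a continuous surjection $\sigma:X\to K$, where $X$ is a path-connected compact metric space carrying continuous maps $\varphi_j:X\to X$ with $\sigma\circ\varphi_j=f_j\circ\sigma$. A self-similar curve is a parametrization, and so is the identity map of a connected attractor. Our results rest on the next proposition.

\begin{proposition}\label{key}
Let $\sigma$ be a parametrization of a self-similar set $K\subset\C$ that is not contained in a line. There is $\eta>0$ such that $\sigma$ crosses $g\circ\sigma$ for every similitude $g\ne\id$ with $\max_{z\in K}|g(z)-z|<\eta$.
\end{proposition}

The strategy of showing that an arc must meet its small perturbations, and then applying the criterion of Bandt--Graf \cite{BG}, is due to Bandt--Rao \cite{BR}; see also Tetenov \cite{Tet} for self-similar Jordan arcs. Proposition \ref{key} yields a crossing and not just a common point, and it assumes no injectivity, so it also applies to plane-filling curves. Its first consequence is a necessary and sufficient condition.

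\begin{theorem}\label{thmword}
Let $K\subset\C$ be a connected self-similar set that is not contained in a line. The following are equivalent.

{\rm (i)} The OSC holds.

{\rm (ii)} There is a finite word that occurs in no address of any point of $\mathcal{O}$.

{\rm (iii)} There is $n$ such that for every word $u$ some word $w$ of length $n$ satisfies $K_{uw}\cap\mathcal{O}=\emptyset$.
\end{theorem}

Condition (ii) says that the dynamical boundary of Mor\'an \cite{Mor} is not all of $K$. It depends only on which addresses represent the same point. So for these sets the OSC is a topological property of the coding. A finite set $\mathcal{O}$ satisfies (iii), which recovers the theorem of Bandt--Rao. Neither connectedness nor planarity can be dropped, by the examples in \cite{KT} and \cite{KTV}.

\begin{theorem}\label{thmavoid}
Let $\gamma$ be a self-similar curve that is not contained in a line. If $\gamma$ does not cross itself and there is no exact overlap, then the OSC holds. This is the case whenever no polygon $P_k$ crosses itself or uses an edge twice, and in particular whenever all $P_k$ are simple.
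\end{theorem}

Hence a self-avoiding construction of Koch type always has $0<\Hm^d(K)<\infty$. In particular $d\le2$, and $K$ has interior points if $d=2$. No invariant region has to be found. The converse of Theorem \ref{thmavoid} can fail for an individual curve (Remark \ref{example}), but it is true generically.

\begin{theorem}\label{thmfamily}
Let $(\gamma_\xi)_{\xi\in\Xi}$ be self-similar curves indexed by an open interval. Suppose that the maps $\varphi_j$ do not depend on $\xi$, that the coefficients of the maps $f_j$ are real-analytic in $\xi$, and that at least one $\gamma_\xi$ is injective. Among the parameters for which $\gamma_\xi$ is not contained in a line, let $A$ consist of those for which the OSC holds, and $B$ of those for which $\gamma_\xi$ does not cross itself. Then

{\rm (i)} $A\setminus B$ has Lebesgue measure zero and is of first category,

{\rm (ii)} every point of $B\setminus A$ is isolated in $B$, so that $B\setminus A$ is countable,

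{\rm (iii)} $A$ and $B$ have the same interior.
\end{theorem}

For families on the real line, Peres--Simon--Solomyak \cite{PSS} showed that overlaps force zero Hausdorff measure for almost every parameter, under a transversality hypothesis. We need no transversality, since a winding number takes its place. Crossings were used earlier to certify robust intersections in the traps of Calegari--Koch--Walker \cite{CKW}.

For Dragon curves we obtain the following answer to the question of \cite{AKW}.

\begin{theorem}\label{thmdragon}
Let $0<\xi<\pi/3$.

{\rm (i)} For every $\xi$, the OSC holds for $\mathcal{D}(\xi)$ if and only if some finite word occurs in no address of any point of $f_1(\mathcal{D}(\xi))\cap f_2(\mathcal{D}(\xi))$. It holds whenever the Dragon curves of all finite orders are simple.

{\rm (ii)} For almost every $\xi$, the OSC holds if and only if $\gamma_\xi$ does not cross itself. Moreover,
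$$
\sup\{\xi' : \mbox{the OSC holds for all }\xi\in(0,\xi')\}
=\inf\{\xi>0:\gamma_\xi\mbox{ crosses itself}\}.
$$

{\rm (iii)} There is a non-degenerate interval $\Lambda\subset(0,\infty)$ such that, for all large $k$, the curve $\gamma_\xi$ crosses itself whenever $16^k(1-2|\alpha|^2)\in\Lambda$.
\end{theorem}

The intervals in (iii) accumulate at $\pi/4$ from below. For almost every $\xi$ in them, $\mathcal{D}(\xi)$ has zero Hausdorff measure in its similarity dimension $\log2/\log(2\cos\xi)<2$. The common threshold in (ii) is thus less than $\pi/4$. We do not compute its value, and we do not show that the exceptional null set in (ii) is empty.

Sections \ref{passages} and \ref{proofkey} establish Proposition \ref{key}, and Section \ref{proof12} derives Theorems \ref{thmword} and \ref{thmavoid} from it. Sections \ref{rectangle} and \ref{proof3} treat families of curves. Section \ref{proof4} returns to the Dragon.

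\section{Preliminaries}\label{prelim}

We write $r_u$ for the ratio of $f_u$ and $r_*=\min_jr_j$. Two words are {\it incomparable} if neither is a prefix of the other. The two words in an exact overlap are incomparable, since the $f_j$ are contractions. For $0<\rho<1$, let $W_\rho$ be the set of words $u$ such that $r_u\le\rho$ while every proper prefix of $u$ has ratio greater than $\rho$. These words are pairwise incomparable, they satisfy $r_u>r_*\rho$, and the pieces $K_u$, $u\in W_\rho$, cover $K$.

For a self-similar curve put $I_u=\varphi_u([0,1])$, so that $\gamma(I_u)=K_u$. Incomparable words give intervals with disjoint interiors. We fix a word $w_0$ with $I_{w_0}\subset(0,1)$. Then $I_{uw_0}\cap I_{vw_0}=\emptyset$ for incomparable $u$ and $v$.

Three known results will be used.

\begin{enumerate}
\item[(A)] (Bandt--Graf \cite{BG}, Schief \cite{Sch}.) The following are equivalent: the OSC; the OSC with a set $U$ that meets $K$; $\Hm^d(K)>0$; the identity is not in the closure of the set of maps $f_u^{-1}\circ f_v$, where $u$ and $v$ have different first letters. If these hold and $d=2$, then $K$ has interior points.
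\item[(B)] (Hata \cite{Hata}.) A connected self-similar set is arcwise connected.
\item[(C)] (\cite[Theorem 2.3]{Fal}.) Let $E\subset\C$ be compact with $0<\Hm^1(E)<\infty$. For $\Hm^1$-almost every $x\in E$, the upper limit of $\Hm^1(E\cap V)/\diam V$ equals $1$, where $V$ runs over the convex sets containing $x$ and $\diam V\to0$.
\end{enumerate}

We also recall that $K\subset\overline{U}$ for every set $U$ as in the OSC.

\begin{lemma}\label{basic}
Let $a$ and $b$ be as in Definition \ref{defcross}.

{\rm (i)} If $a$ crosses $b$, then their images meet, $b$ crosses $a$, and $g\circ a$ crosses $g\circ b$ for every similitude $g$.

{\rm (ii)} The pairs $(a,b)$ that cross form an open set in the uniform topology.

{\rm (iii)} If $a\circ p$ crosses $b\circ q$ for some continuous maps $p$ and $q$, then $a$ crosses $b$.

{\rm (iv)} Let $X$ and $Y$ be intervals. If $a(s)-b(t)$ has no zero on some loop in $X\times Y$ and has non-zero winding number along it, then $a$ crosses $b$.
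\end{lemma}

\noindent{\it Proof.}
Parts (i) and (ii) are immediate from the definition. For (iii), compose a zero-free approximation of $a(x)-b(y)$ with $p\times q$. For (iv), every sufficiently close approximation has the same winding number along the loop. The loop is contractible in $X\times Y$, so the approximation has a zero. \qed

\section{Passages of a path through a strip}\label{passages}

\begin{defn}
Let $c:[0,1]\to\C$ be a path and let $y<y'$. A passage of $c$ through the strip $y\le\Im z\le y'$ is an interval $[a,b]$ such that $\{\Im c(a),\Im c(b)\}=\{y,y'\}$ and $y<\Im c<y'$ on $(a,b)$. Of the two points $c(a)$ and $c(b)$, the one at height $y$ is the lower end of the passage.
\end{defn}

Distinct passages have disjoint interiors. The image of each has diameter at least $y'-y$, so their number is bounded in terms of $y'-y$ and the modulus of continuity of $c$. A subpath that joins the two boundary lines contains a passage.

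\begin{lemma}\label{passage}
Let $\tau>0$, and suppose that $c$ does not cross $c+\tau$. If $c$ has $N$ passages through a strip, then the lower ends of any two of them are at distance at most $N\tau$.
\end{lemma}

\noindent{\it Proof.}
By Lemma \ref{basic} (i), $c$ does not cross $c-\tau$, and $-c$ does not cross $-c+\tau$. Let $[a,a']$ and $[b',b]$ be consecutive passages, with $a'\le b'$. We show that their lower ends are within $\tau$ of each other, and that so are their upper ends. Replacing $c$ by $-c$ if necessary, we may assume $\Im c(a)=y$.

There is no passage in $[a',b']$, so $\Im c>y$ on this interval. Therefore
\begin{gather*}
\Im c(a)=\Im c(b)=y,\qquad \Im c(a')=\Im c(b')=y',\\
\Im c>y\ \mbox{ on }(a,b),\qquad \Im c<y'\ \mbox{ on }[a,a')\cup(b',b].
\end{gather*}
Put $F(s,t)=c(s)-c(t)$. Let $(p,q)$ be either $(a,b)$ or $(a',b')$. Then $\Delta=F(p,q)$ is real, and we have to show $|\Delta|\le\tau$. Consider the broken lines
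$$
\Gamma_+:(p,q)\to(p,b)\to(b,b),\qquad
\Gamma_-:(p,q)\to(a,q)\to(a,a)
$$
in $[0,1]^2$. Their first segments are trivial when $(p,q)=(a,b)$. The relations above give
\begin{align*}
\Im F(a',t)&>0\quad(b'<t\le b), & \Im F(s,b)&>0\quad(a<s<b),\\
\Im F(s,b')&<0\quad(a\le s<a'), & \Im F(a,t)&<0\quad(a<t<b).
\end{align*}
So, apart from the endpoints, $\Im F>0$ on $\Gamma_+$ and $\Im F<0$ on $\Gamma_-$.

Form a loop from $\Gamma_+$, the diagonal from $(b,b)$ to $(a,a)$, and the reverse of $\Gamma_-$. Along this loop $F$ moves from $\Delta$ to $0$ through the open upper half-plane, stays at $0$, and returns to $\Delta$ through the open lower half-plane. It therefore winds once around each real number strictly between $0$ and $\Delta$. If $|\Delta|>\tau$, then $\tau$ or $-\tau$ is such a number. By Lemma \ref{basic} (iv), $c$ would cross $c+\tau$ or $c-\tau$, a contradiction. Summing over consecutive passages finishes the proof. \qed

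\section{Proof of Proposition \ref{key}}\label{proofkey}

In this section $K$ is not contained in a line, $\sigma:X\to K$ is a parametrization, and $D=\diam K$. We begin with translations.

\begin{lemma}\label{translation}
The map $\sigma$ crosses $\sigma+\tau$ for all sufficiently small $\tau\in\C\setminus\{0\}$.
\end{lemma}

\noindent{\it Proof.}
Suppose that $\sigma$ does not cross $\sigma+\tau_k$, where $0\ne\tau_k\to0$. We may assume that $\omega_k=\tau_k/|\tau_k|$ converges to some $\omega$. Define the heights $h(z)=\Im(z/\omega)$ and $h_k(z)=\Im(z/\omega_k)$. Since $K$ is not contained in a line, there is $\kappa>0$ such that its orthogonal projections all have length at least $\kappa$. Each $K_u$ is connected, so $h(K_u)$ is an interval of length at least $\kappa r_u$.

\vspace{2mm}
\noindent{\bf Step 1 :} {\it If the intervals $h(K_u)$ and $h(K_v)$ have a common interior point, then $K_u\cap K_v\ne\emptyset$.}

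Choose $y<y'$ in the common interior. The set $\varphi_u(X)$ is path-connected, and $\sigma$ maps it onto $K_u$. So it contains a path whose image under $\sigma$ runs from a height below $y$ to a height above $y'$. The same is true of $\varphi_v(X)$. Join these two paths in $X$ to form a single path $p$, and put $c=\sigma\circ p$. By Lemma \ref{basic} (iii), $c$ does not cross $c+\tau_k$.

For large $k$, the two chosen subpaths also run from $h_k<y$ to $h_k>y'$. Thus $c/\omega_k$ has a passage through the strip $y\le\Im z\le y'$ in each of them. The total number of its passages is at most some $N$ independent of $k$. Lemma \ref{passage}, applied to $c/\omega_k$ and $|\tau_k|$, shows that the distance between $K_u$ and $K_v$ is at most $N|\tau_k|$. Letting $k\to\infty$ proves the claim.

\vspace{2mm}
\noindent{\bf Step 2 :} $\Hm^1(K)<\infty$.

Call a height {\it regular} if it is not an endpoint of any interval $h(K_u)$. All but countably many heights are regular. If two points of $K$ have the same regular height, then by Step 1 every piece containing the first meets every piece containing the second. Hence the points coincide. Every piece contains a point of regular height, so such points are dense in $K$.

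Given $\rho$, choose a minimal subfamily of the intervals $h(K_u)$, $u\in W_\rho$, that covers $h(K)$. No point lies in three of its members, and each member has length at least $\kappa r_*\rho$. It therefore has at most $2D/(\kappa r_*\rho)$ members. The corresponding pieces contain every point of $K$ of regular height, because there is only one point at each such height. Their union is closed, so it equals $K$. Each of them has diameter at most $\rho D$. Letting $\rho\to0$, we obtain $\Hm^1(K)\le2D^2/(\kappa r_*)$.

\vspace{2mm}
\noindent{\bf Step 3 :} {\it A contradiction.}

Since $K$ is connected, $\Hm^1(K)>0$. Take a point $x$ given by (C), and let $V$ run over the convex hulls of the pieces $K_u$ along an address of $x$. We have $\diam V=r_uD$ and $\Hm^1(K\cap V)\ge r_u\Hm^1(K)$. Hence $\Hm^1(K)\le D$.

By (B), $K$ contains an arc joining two points at distance $D$. This arc must be a segment, and the rest of $K$ must have $\Hm^1$-measure zero. But $K$ has a point off the segment, and a short arc in $K$ starting from that point has positive measure. \qed

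\vspace{2mm}

A similitude near the identity looks like a translation after a suitable magnification.

\begin{lemma}\label{zoom}
Let $g(z)=z+Mz+b$ be a similitude, where $M$ is $\R$-linear. Suppose that $g\ne\id$, that $\max_{z\in K}|g(z)-z|<\delta$, and that $\sigma$ does not cross $g\circ\sigma$. Then there are a similitude $\widetilde g$ and a number $\tau\in\C$ such that $\sigma$ does not cross $\widetilde g\circ\sigma$, and
$$
\delta\le|\tau|\le\delta/r_*,\qquad
\max_{z\in K}|\widetilde g(z)-z-\tau|\le\|M\|D .
$$
\end{lemma}

\noindent{\it Proof.}
Put $e(z)=g(z)-z$. As $K$ is not contained in a line, there is $x\in K$ with $e(x)\ne0$. Fix an address of $x$, and let $u$ be its shortest prefix with $|e(x)|/r_u\ge\delta$. This prefix is not empty, so $|e(x)|/r_u\le\delta/r_*$. Let $L$ be the linear part of $f_u$, and set
$$
\widetilde g=f_u^{-1}\circ g\circ f_u,\qquad \tau=L^{-1}e(x).
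$$
Then $\widetilde g(z)-z-\tau=L^{-1}M(f_u(z)-x)$. For $z\in K$ this has modulus at most $\|M\|D$, since $f_u(z)$ and $x$ lie in $K_u$.

If $\sigma$ crossed $\widetilde g\circ\sigma$, then $f_u\circ\sigma=\sigma\circ\varphi_u$ would cross $f_u\circ\widetilde g\circ\sigma=g\circ\sigma\circ\varphi_u$. By Lemma \ref{basic} (iii), $\sigma$ would cross $g\circ\sigma$. \qed

\vspace{2mm}

Now suppose that Proposition \ref{key} is false. Then there are similitudes $g_n\ne\id$ that tend to the identity uniformly on $K$, such that $\sigma$ does not cross $g_n\circ\sigma$. Since $K$ contains three non-collinear points, the linear parts of $g_n-\id$ tend to $0$. Fix $\delta>0$, apply Lemma \ref{zoom} to $g_n$, and pass to a subsequence. By Lemma \ref{basic} (ii), we obtain $\tau$ with $\delta\le|\tau|\le\delta/r_*$ such that $\sigma$ does not cross $\sigma+\tau$. For small $\delta$ this contradicts Lemma \ref{translation}. Proposition \ref{key} follows.

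\section{Proofs of Theorems \ref{thmword} and \ref{thmavoid}}\label{proof12}

Suppose that the OSC fails. By (A), there are words $u^{(k)}$ and $v^{(k)}$ with different first letters such that $f_{u^{(k)}}^{-1}\circ f_{v^{(k)}}\to\id$. For any fixed word $w$, the conjugate maps $f_{u^{(k)}w}^{-1}\circ f_{v^{(k)}w}$ also tend to the identity. Proposition \ref{key} and Lemma \ref{basic} (i) then show, for any parametrization $\sigma$ and all large $k$, that
\begin{equation}\label{alternative}
f_{u^{(k)}}=f_{v^{(k)}}\qquad\mbox{or}\qquad
f_{u^{(k)}w}\circ\sigma\ \mbox{ crosses }\ f_{v^{(k)}w}\circ\sigma .
\end{equation}

\vspace{2mm}
\noindent{\it Proof of Theorem \ref{thmword}.}
Condition (ii) means that some word $w$ satisfies $K_{uw}\cap\mathcal{O}=\emptyset$ for all $u$, including the empty word. So (ii) implies (iii).

Assume (i). By (A), we may choose $U$ meeting $K$, and then a word $w'$ with $K_{w'}\subset U$. Put $w=1w'$. For any $u$ we have $K_{uw}\subset f_j(U)$, where $j$ is the first letter of $uw$. For $l\ne j$, the open set $f_j(U)$ is disjoint from $\overline{f_l(U)}$, which contains $K_l$. Hence $K_{uw}\cap\mathcal{O}=\emptyset$, and (ii) holds.

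Assume that (i) fails, and let $n$ be given. By (B), we can take for $\sigma$ the identity map of $K$. For large $k$, \eqref{alternative} holds for all words $w$ of length $n$. In both cases of \eqref{alternative}, $K_{u^{(k)}w}$ meets $K_{v^{(k)}w}$, and a common point belongs to $\mathcal{O}$. So (iii) fails for $u=u^{(k)}$. \qed

\vspace{2mm}
\noindent{\it Proof of Theorem \ref{thmavoid}.}
Suppose that the OSC fails and that there is no exact overlap. Apply \eqref{alternative} with $\sigma=\gamma$ and $w=w_0$. We find incomparable words $u$ and $v$ such that $\gamma\circ\varphi_{uw_0}$ crosses $\gamma\circ\varphi_{vw_0}$. The intervals $I_{uw_0}$ and $I_{vw_0}$ are disjoint, so $\gamma$ crosses itself. This proves the first assertion.

If no $P_k$ crosses itself, then neither does $\gamma$, by Lemma \ref{basic} (ii). An exact overlap $f_u=f_v$ gives $f_{uv}=f_{vu}$, where $uv$ and $vu$ are distinct words of the same length $k$. The polygon $P_k$ would then use an edge twice. Finally, a simple polygon neither crosses itself nor repeats an edge. \qed

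\section{A rectangle with non-zero winding number}\label{rectangle}

From now on $(\gamma_\xi)$ is a family as in Theorem \ref{thmfamily}. We write $r_u(\xi)$ for the contraction ratios, and
$$
F_\xi(s,t)=\gamma_\xi(s)-\gamma_\xi(t).
$$
Regard $f_j$ as the affine map $z\mapsto M_j(\xi)z+b_j(\xi)$ of $\R^2$. If $s\in I_{u_1\cdots u_n}$ for all $n$, then
$$
\gamma_\xi(s)=\sum_{n\ge1}M_{u_1}(\xi)\cdots M_{u_{n-1}}(\xi)\,b_{u_n}(\xi).
$$
On a small complex disc about any $\xi_0\in\Xi$, the $M_j$ and $b_j$ extend to bounded holomorphic maps, and the norms of the $M_j$ stay below a constant less than $1$. So the functions $\xi\mapsto\gamma_\xi(s)$ extend holomorphically to this disc, with values in $\C^2$ and with a bound independent of $s$. In particular, $\gamma_\xi$ depends continuously on $\xi$ in the uniform norm. The parameters at which $\gamma_\xi$ crosses itself thus form an open set. Since some $\gamma_\xi$ is injective,
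\begin{equation}\label{nondeg}
\mbox{for $s\ne t$, the zeros of $\xi\mapsto F_\xi(s,t)$ in $\Xi$ are isolated.}
\end{equation}

\begin{lemma}\label{analytic}
Let $I,J\subset[0,1]$ be disjoint compact intervals, and let $\xi_0\in\Xi$. There are an integer $k\ge1$ and constants $C,\eta_0>0$ such that, for all $(s,t)\in I\times J$ and $0<\eta\le\eta_0$, the number $N=\max_{|\xi-\xi_0|\le\eta}|F_\xi(s,t)|$ satisfies
$$
{\rm (i)}\ \ N\ge\eta^k/C,\qquad
{\rm (ii)}\ \ \max_{|\xi-\xi_0|\le\eta}|\partial_\xi F_\xi(s,t)|\le CN/\eta .
$$
\end{lemma}

\noindent{\it Proof.}
Write $F_\xi(s,t)=\sum_ja_j(s,t)(\xi-\xi_0)^j$. By Cauchy's estimates, $|a_j|\le C_0^{j+1}$ uniformly in $(s,t)$.

There are $k\ge1$ and $c>0$ with $\max_{j\le k}|a_j|\ge c$ on $I\times J$. Otherwise we could find points $(s_n,t_n)\in I\times J$, converging to some $(s,t)$, along which every coefficient tends to $0$. Then $F_\xi(s,t)=\lim_n F_\xi(s_n,t_n)=0$ for all real $\xi$ near $\xi_0$, contrary to \eqref{nondeg}.

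For $\eta\le1$ put $S=\sum_{j\le k}|a_j|\eta^j$, so that $S\ge c\eta^k$. Let $T$ be the Taylor polynomial of degree $k$. All norms on the polynomials of degree at most $k$ are equivalent. After rescaling, this gives $\max|T|\ge c'S$ on $|\xi-\xi_0|\le\eta$, with $c'>0$ depending only on $k$. On the same interval $|T'|\le kS/\eta$. The remainder is $O(\eta^{k+1})$ and its derivative is $O(\eta^k)$, uniformly in $(s,t)$. For small $\eta$ we conclude that $N\ge c'S/2$ and $|\partial_\xi F_\xi|=O(S/\eta)$. Both assertions follow. \qed

\begin{defn}\label{defE}
For a rational $t_0\in(0,1)$ and an integer $n\ge1$, let $E(t_0,n)$ be the set of $\xi\in\Xi$ such that
$$
|F_\xi(\varphi_u(t_0),t)|\ge r_u(\xi)/n
$$
whenever $u$ and $v$ are incomparable and $t\in I_v$.
\end{defn}

\begin{lemma}\label{cover}
Each $E(t_0,n)$ is closed in $\Xi$. Every parameter for which the OSC holds belongs to one of these sets.
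\end{lemma}

\noindent{\it Proof.}
Closedness follows from continuity. Suppose that the OSC holds at $\xi$, and choose $U$ meeting $K$. For suitable $t_0$ and $n$, the open disc of radius $1/n$ about $\gamma_\xi(t_0)$ lies in $U$. Then $f_u(U)$ contains the open disc of radius $r_u(\xi)/n$ about $\gamma_\xi(\varphi_u(t_0))$. If $u$ and $v$ are incomparable, then $f_u(U)$ is disjoint from $\overline{f_v(U)}$, which contains $\gamma_\xi(I_v)$. \qed

\vspace{2mm}

The next lemma locates a crossing at every small scale, inside a rectangle whose boundary is controlled for all parameters in $E(t_0,n)$ at once.

\begin{lemma}\label{cell}
Let $\xi_0\in E=E(t_0,n)$, and suppose that $\gamma_{\xi_0}|_I$ crosses $\gamma_{\xi_0}|_J$, where $I\cap J=\emptyset$. Form $W_\rho$ with the ratios $r_j(\xi_0)$. For every sufficiently small $\rho$ there is a rectangle $R=I'\times J'\subset I\times J$ such that

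{\rm (i)} each of $I'$ and $J'$ lies in the union of two adjacent intervals $I_u$, $u\in W_\rho$,

{\rm (ii)} $|F_\xi|\ge\min_{u\in W_\rho}r_u(\xi)/n$ on $\partial R$ for every $\xi\in E$,

{\rm (iii)} $F_{\xi_0}$ has non-zero winding number along $\partial R$.
\end{lemma}

\noindent{\it Proof.}
The intervals $I_u$, $u\in W_\rho$, tile $[0,1]$. For small $\rho$ none of them meets both $I$ and $J$. Call the points $\varphi_u(t_0)$, $u\in W_\rho$, {\it marks}. Each of the intervals contains exactly one mark.

Draw the lines $s={\rm const}$ through the marks in the interior of $I$, and the lines $t={\rm const}$ through the marks in the interior of $J$. These marked lines cut $I\times J$ into closed rectangles, which we call cells. Every cell satisfies (i). If $\varphi_u(t_0)\in I$ and $t\in J$, then $t\in I_v$ for some $v\in W_\rho$ different from $u$. The same holds with $I$ and $J$ exchanged. So the inequality in (ii) holds on all marked lines. It remains to find a cell that has four marked sides and satisfies (iii).

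Suppose that there is none. Then $F_{\xi_0}$ has a continuous logarithm on the union of the marked sides of any one cell. Indeed, either this union is the whole boundary and the winding number is zero, or it consists of at most two disjoint arcs.

Let $D$ be the diameter of the image of $\gamma_{\xi_0}$. We define a function $G$ cell by cell. On a cell where $F_{\xi_0}$ has no zero, put $G=F_{\xi_0}$. On any other cell, (i) gives $|F_{\xi_0}|\le4D\rho$. By Tietze's theorem, the logarithm on the marked sides extends to a continuous function $\ell$ on the cell with $\Re\ell\le\log(4D\rho)$. There we put $G=e^\ell$.

Distinct cells meet only along marked sides, so $G$ is continuous on $I\times J$. It has no zero, and $|G-F_{\xi_0}|\le8D\rho$. For small $\rho$ this contradicts the assumed crossing. \qed

\section{Proof of Theorem \ref{thmfamily}}\label{proof3}

\noindent{\bf Proof of (i) :}
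Let $E=E(t_0,n)$, and let $\xi_0\in E$ be a parameter at which the curve crosses itself. We claim that there is $\kappa>0$ such that, for arbitrarily small $\eta>0$,
\begin{equation}\label{porous}
[\xi_0-\eta,\xi_0+\eta]\ \mbox{ contains an interval of length $\kappa\eta$ that is disjoint from $E$.}
\end{equation}

Choose disjoint intervals $I$ and $J$ on which the crossing occurs. Take $k$ and $C$ from Lemma \ref{analytic}, and take $R$ from Lemma \ref{cell} for a small $\rho$. Let $D$ bound the diameters of the curves near $\xi_0$, and put $r_*=\min_jr_j(\xi_0)$ and $\eta_1=(9CD\rho)^{1/k}$.

The words in $W_\rho$ have length $O(\log(1/\rho))$, and the functions $\log r_j(\xi)$ are Lipschitz near $\xi_0$. Since $\eta_1\log(1/\rho)\to0$, for small $\rho$ we have
$$
1/2\le r_u(\xi)/r_u(\xi_0)\le2\qquad(u\in W_\rho,\ |\xi-\xi_0|\le\eta_1).
$$
By Lemma \ref{cell} (i) and (ii), for $|\xi-\xi_0|\le\eta_1$ it follows that
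\begin{gather}
\diam F_\xi(R)\le8D\rho,\label{osc}\\
\xi\in E\ \Longrightarrow\ |F_\xi|\ge r_*\rho/(2n)\ \mbox{ on }\partial R.\label{margin}
\end{gather}

By Lemma \ref{cell} (iii), $F_{\xi_0}$ has a zero $(s_1,t_1)$ in $R$. Let $\eta$ be the least positive number with
$$
\max_{|\xi-\xi_0|\le\eta}|F_\xi(s_1,t_1)|=9D\rho .
$$
By Lemma \ref{analytic} (i), it exists and satisfies $\eta\le\eta_1$. Let $\xi_1$ be a parameter where the maximum is attained. By \eqref{osc}, $F_{\xi_1}$ has no zero in $R$, so its winding number along $\partial R$ is zero. The winding number has thus changed between $\xi_0$ and $\xi_1$. Hence $F_{\xi_2}(s_2,t_2)=0$ for some $\xi_2$ between them and some $(s_2,t_2)\in\partial R$.

For $|\xi-\xi_0|\le\eta$, \eqref{osc} gives $|F_\xi(s_2,t_2)|\le17D\rho$. Lemma \ref{analytic} (ii) then yields
$$
|F_\xi(s_2,t_2)|\le17CD\rho\,|\xi-\xi_2|/\eta .
$$
Put $\kappa=\min\{1,r_*/(34nCD)\}$, which does not depend on $\rho$. By \eqref{margin}, no $\xi$ with $|\xi-\xi_0|\le\eta$ and $|\xi-\xi_2|<\kappa\eta$ belongs to $E$. These $\xi$ form an interval of length at least $\kappa\eta$, and $\eta\to0$ as $\rho\to0$. This proves \eqref{porous}.

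Let $E'$ be the set of parameters in $E$ at which the curve crosses itself. By \eqref{porous}, no point of $E'$ is a density point of $E$, so $E'$ has measure zero. Likewise, no point of $E'$ is interior to the closed set $E$, so $E'$ is nowhere dense. By Lemma \ref{cover}, countably many sets $E'$ cover $A\setminus B$.

\vspace{2mm}
\noindent{\bf Proof of (ii) :}
Let $\xi_0\in B\setminus A$. By Theorem \ref{thmavoid}, there is an exact overlap $f_u=f_v$ at $\xi_0$. Suppose that $\xi_n\in B\setminus\{\xi_0\}$ and $\xi_n\to\xi_0$. Let $g_n$ be the map $f_{uw_0}^{-1}\circ f_{vw_0}$ at the parameter $\xi_n$. Then $g_n\to\id$. By \eqref{nondeg}, applied to the points $\varphi_{uw_0}(0)$ and $\varphi_{vw_0}(0)$, we have $g_n\ne\id$ for large $n$.

Since $\xi_n\in B$ and $I_{uw_0}\cap I_{vw_0}=\emptyset$, the curve $\gamma_{\xi_n}$ does not cross $g_n\circ\gamma_{\xi_n}$. Fix $\delta>0$, apply Lemma \ref{zoom} to $\gamma_{\xi_n}$ and $g_n$, and pass to a subsequence. By Lemma \ref{basic} (ii), we obtain $\tau$ with $\delta\le|\tau|\le\delta/\min_jr_j(\xi_0)$ such that $\gamma_{\xi_0}$ does not cross $\gamma_{\xi_0}+\tau$. For small $\delta$ this contradicts Lemma \ref{translation}. So $\xi_0$ is isolated in $B$.

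\vspace{2mm}
\noindent{\bf Proof of (iii) :}
Self-crossing is an open condition. So an open interval in $A$ that is not contained in $B$ has a subinterval in $A\setminus B$, which (i) excludes. An open interval in $B$ contains no isolated point of $B$, and so lies in $A$ by (ii). \qed

\begin{remark}\label{example}
A single curve may cross itself and still satisfy the OSC. Take the polygon whose vertices are $1/20$ times
$$
0,\,1,\,\dots,\,11,\ 11+i,\ 10+i,\ 10,\ 10-i,\ 11-i,\ 12-i,\ 12,\,13,\,\dots,\,20,
$$
and put $f_j(z)=z_{j-1}+(z_j-z_{j-1})z$. The edges are distinct edges of a square lattice, and the open square $U$ with diagonal $[0,1]$ verifies the OSC. The curve passes through $1/2$ once horizontally and once vertically. Each of these two subarcs lies in two of the squares $f_j(\overline U)$, which avoid the endpoints of the other subarc. Straightening the subarcs inside these squares shows that their difference has winding number $\pm1$ along the boundary of the parameter rectangle. Hence they cross.
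\end{remark}

\section{Proof of Theorem \ref{thmdragon}}\label{proof4}

For $\xi\ne0$ the set $\mathcal{D}(\xi)$ contains the non-collinear points $0$, $\alpha$ and $1$. So (i) follows from Theorems \ref{thmword} and \ref{thmavoid}. The family is real-analytic on $(-\pi/3,\pi/3)$, and $\gamma_0(t)=t$ is injective. So (ii) follows from Theorem \ref{thmfamily}.

To prove (iii), we examine the creases at $t=7/16$ and $t=11/16$, which coincide in the Heighway Dragon. Put $\beta=\overline\alpha=1-\alpha$ and $r=\alpha\beta=|\alpha|^2$. From $f_{12}(z)=\alpha-rz$ and $f_{22}(z)=\alpha+\beta^2z$ we obtain
\begin{align*}
f_{12112}(z)&=p+r^2\alpha z, & p&=\alpha-r\alpha^2,\\
f_{22222}(z)&=q-\beta^5z, & q&=\alpha+\beta^2(1-r).
\end{align*}
Since $\alpha^2-\beta^2=\alpha-\beta$,
$$
q-p=\beta^2+r(\alpha-\beta)=\beta(1-2r).
$$
For $k\ge1$ put $a=8k-4$, and consider the words $u=12112\,1^{a+1}$ and $v=22222\,1^a\,2$, where $1^a$ denotes $a$ copies of the letter $1$. The intervals $I_u\subset[7/16,15/32]$ and $I_v\subset[21/32,11/16]$ are disjoint. We have
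$$
f_u(z)=p+r^2\alpha^{a+2}z,\qquad f_v(z)=q-\beta^5\alpha^a(1-\beta z),
$$
and therefore
\begin{equation}\label{relative}
(f_u^{-1}\circ f_v)(z)=\Big(\frac{\beta}{\alpha}\Big)^4z
+\frac{\beta}{r^2\alpha^2}\big((1-2r)\alpha^{-a}-\beta^4\big).
\end{equation}

Let $\eta$ be the constant of Proposition \ref{key} for $\gamma_{\pi/4}$, and put $\Lambda=[1+\eta/4,1+\eta/2]$. Suppose that (iii) fails for this interval. Then, along some sequence $k\to\infty$, there are parameters $\xi_k$ such that $\gamma_{\xi_k}$ does not cross itself and $16^k(1-2r)\to\lambda\in\Lambda$.

Because $r=1/(4\cos^2\xi_k)$, both $1-2r$ and $\pi/4-\xi_k$ are $O(16^{-k})$. Hence $(2r)^{-a/2}\to1$ and $e^{ia\xi_k}\to-1$. It follows that
$$
(1-2r)\alpha^{-a}=\frac{16^k(1-2r)}{4}\,(2r)^{-a/2}\,e^{ia\xi_k}\longrightarrow-\frac{\lambda}{4}.
$$
Also $\alpha\to(1-i)/2$, so $(\beta/\alpha)^4\to1$, $\beta^4\to-1/4$ and $\beta/(r^2\alpha^2)\to4(i-1)$. By \eqref{relative}, the maps $f_u^{-1}\circ f_v$ converge to the translation by
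$$
\tau=(i-1)(1-\lambda),\qquad 0<|\tau|<\eta .
$$
By Proposition \ref{key}, $\gamma_{\pi/4}$ crosses $\gamma_{\pi/4}+\tau$. By Lemma \ref{basic} (i) and (ii), $f_u\circ\gamma_{\xi_k}$ crosses $f_v\circ\gamma_{\xi_k}$ for large $k$. These are the subarcs of $\gamma_{\xi_k}$ over the disjoint intervals $I_u$ and $I_v$, so $\gamma_{\xi_k}$ crosses itself. This contradiction proves (iii). \qed

\section{Future Problems}\label{future}

Three questions remain open here.

\begin{enumerate}
\item[(i)] Is there a Dragon curve that crosses itself and satisfies the OSC? By Remark \ref{example}, a negative answer must use the particular geometry of the Dragon. In particular, does the OSC fail for every $\xi<\pi/4$ sufficiently close to $\pi/4$?
\item[(ii)] As $\xi$ increases from $0$, does crossing begin at the first angle where the limit Dragon curve touches itself? By Theorem \ref{thmdragon} (ii), this is equivalent to asking whether the threshold for being a simple arc equals the threshold for the OSC.
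\item[(iii)] Does Theorem \ref{thmavoid} have an analogue for non-periodic folding sequences? That is, if the broken lines of all orders are simple, must the limit curve have positive Hausdorff measure in dimension $\log2/\log(2\cos\xi)$?
\end{enumerate}

\end{document}
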